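\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cS}{\mathcal S}

\title[Generic convergence to a single disk]{Generic convergence to a single disk for the area preserving curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for an open and dense set of planar initial data, of arbitrary perimeter and topology, every area preserving curvature flat flow converges exponentially fast to a single disk. For generic smooth data the flat flow is also unique for all times, through its topological changes.
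\end{abstract}

\maketitle

\section{Introduction}

This paper asks which equilibrium is selected by the volume preserving mean curvature flow. Its flat flow solutions approach a finite union of equal balls in two and three dimensions \cite{JN}. The convergence is exponential in the plane \cite{JMPS}, and also in $\R^3$ if the balls stay apart, by the work of Julin, Morini, Oronzio and Spadaro \cite{JMOS}. These results leave the number of balls undetermined. The flow is a model of coarsening, and the expectation stated in \cite[Section 1.2]{JMOS} is that generically only one ball survives. We prove this in the plane. In $\R^3$, the setting of \cite{JMOS}, the question remains open.

\subsection{Generic convergence}
Sets $E_t\subset\R^2$ move by the area preserving curvature flow if their outer normal velocity is
\begin{equation}\label{flow}
V=-\kappa+\lambda,\qquad \lambda=\frac1{P(E_t)}\int_{\pa E_t}\kappa\,ds,
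\end{equation}
where $\kappa$ is the curvature and $P$ the perimeter. Components may vanish or collide in finite time \cite{MS}. We therefore work with \emph{flat flows}, the limits of the minimizing movement scheme of \cite{ATW,LS,MSS}, in the version of \cite{Jul} used in \cite{JMOS}; see Section \ref{s:flat}. Let $\mathcal X$ be the class of nonempty bounded open sets of finite perimeter with $|\pa E|=0$, with the distance $|E\triangle F|+|P(E)-P(F)|$.

\begin{theorem}\label{t:rough}
There is an open and dense subset of $\mathcal X$ such that every flat flow $\{E_t\}$ starting in it converges to a single disk $B$. More precisely, for some $C>1$,
\[
|E_t\triangle B|+|P(E_t)-P(B)|\le Ce^{-t/C}.
\]
\end{theorem}

Exceptional data do exist: two distant equal disks are stationary, and a pair of ellipses may converge to two tangent disks \cite{FJM}. Convergence to one ball was known for special classes of data. These include convex sets \cite{Gage}, nearly spherical sets \cite{ES}, curves whose arcs have total curvature at least $-\pi$ \cite{Dit}, sets with less perimeter than two equal balls \cite{JMPS,JMOS}, and well separated configurations with a dominant, nearly spherical piece \cite{KL}.

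\subsection{Smooth initial sets}
Theorem \ref{t:rough} follows from a more precise result. Let $\cS$ be the space of nonempty bounded open sets with smooth boundary, with the $C^\infty$ topology.

\begin{theorem}\label{t:smooth}
There is an open and dense set $\mathcal G\subset\cS$ such that the following holds for every $E\in\mathcal G$.
\begin{enumerate}
\item[(i)] The flat flow $\{E_t\}$ starting from $E$ is unique. The discrete flows converge to it at every time, in $L^1$ and in perimeter, without passing to a subsequence.
\item[(ii)] It is a smooth solution of \eqref{flow} except at finitely many times. At each of these, either one boundary curve shrinks to a round point, or two arcs collide at one point and reconnect.
\item[(iii)] It converges to a single disk, exponentially fast in every $C^k$ norm.
\end{enumerate}
\end{theorem}

Flat flows were known to be classical up to the first singular time \cite{JN2}, and again for large times if the limit is one ball \cite{AJJ}. The difficulty lies between these two regimes. Several equal disks are clearly unstable, but the unstable mode has to be excited from time zero, across all the intervening singularities. For the unconstrained mean curvature flow there is a well developed theory of generic initial data; see \cite{CCMS,BK,SX} and, for generic finiteness of the singular set, \cite{DHS}. Much of it uses the comparison principle, which fails for \eqref{flow}.

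We show that for generic data the solution map is differentiable across every singular time and that its differential has dense range. Deducing dense range from backward uniqueness for the adjoint equation is classical. Our main observation is that for \eqref{flow} the frequency of an adjoint solution is controlled \emph{without any bound on the curvature} (Lemma \ref{l:back}). In Section \ref{s:events} we use this to cross the two kinds of singularities in (ii). In Section \ref{s:double} we describe all other singularities and exclude accumulation of collisions. In Section \ref{s:generic} we perturb away the other singularities and the limits with several disks. Finally, in Section \ref{s:flat} we identify the flat flow with the piecewise smooth solution so obtained. This is not automatic, because level set solutions of the forced flow may fatten at a collision \cite{GK}.

\section{Notation and preliminaries}

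We write $z=(x,y)\in\R^2$ and denote by $d_E$ the signed distance from $E$, negative inside. For $E\in\cS$ we set $\Gamma=\pa E$ and $L=P(E)$. We denote the outer normal by $\nu$ and the arclength by $s$, and we call the components of $\Gamma$ \emph{curves}. Integrals without a domain are over $\Gamma$. If $E$ has $n_0$ components and $n_1$ holes, then $\lambda=2\pi(n_0-n_1)/L$. Along \eqref{flow},
\begin{equation}\label{diss}
L'=-\int V^2,\qquad \int\kappa^2=\int V^2+\lambda^2L .
\end{equation}

\subsection{Forced flows}\label{s:forced}
A \emph{forced flow} is a solution of $V=-\kappa+\lambda(t)$ with $\lambda$ piecewise continuous and $|\lambda|\le\lambda_0$. This equation and \eqref{flow} also make sense for co-oriented immersed curves. Exchanging $E$ with its complement reverses the sign of $\lambda$. Along normal trajectories,
\begin{equation}\label{evol}
\pa_t\,ds=\kappa V ds,\qquad \kappa_t=\kappa_{ss}+\kappa^2(\kappa-\lambda),\qquad \pa_t(|\kappa|\,ds)\le|\kappa|_{ss}\,ds .
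\end{equation}
A graph $y=u(x,t)$ solves
\begin{equation}\label{graph}
u_t=(\arctan u_x)_x\pm\lambda\sqrt{1+u_x^2},
\end{equation}
with the plus sign if $E$ lies below it. A bound on the slope gives interior bounds on all $x$-derivatives. By the strong maximum principle, arcs with the same normal cannot come into contact, so there are no triple contacts. If $\lambda\ge0$, neither can two arcs with $E$ between them.

The Gaussian ratios at a point $X=(z_0,t_0)$ are
\[
\Theta(X,\rho)=(4\pi\rho^2)^{-1/2}\int_{\Gamma_{t_0-\rho^2}}e^{-|z-z_0|^2/4\rho^2}\,ds .
\]
We use the following standard facts \cite{Hui,Ilm,Wh}. The function $e^{\lambda_0^2\rho^2/4}\Theta(X,\rho)$ is nondecreasing in $\rho$. Thus length ratios are bounded in finite time, the density $\Theta(X)=\Theta(X,0^+)$ is upper semicontinuous, and $\Theta\ge1$ at all limit points of the flow. Blow-up sequences subconverge, together with their supports, to integral Brakke flows. Suppose the Gaussian ratio of the limit is constant, as for a tangent flow. Then almost every slice is a $C^1$ limit of embedded curves, and so a union of self-shrinking curves without transversal crossings. Hence it is a line or a circle with an integer multiplicity $m$, and the density is $m$ or $m\sqrt{2\pi/e}$.

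For smooth forced flows, White's regularity theorem gives curvature bounds where the Gaussian ratios are close to $1$. In particular, points of density one are regular, stably under perturbation. A single curve with a circle as tangent flow has $m=1$ and shrinks to a round point.

\subsection{Regular flows}\label{s:regular}
Let $E_t\in\cS$ solve \eqref{flow} for $t<T$. We say that a \emph{simple event} occurs at time $T$ in the following two cases.

\emph{Extinction.} One curve shrinks to a round point, and the others converge smoothly to disjoint embedded curves. The flow is continued by deleting the point.

\emph{Collision.} $\Gamma_t$ converges smoothly to an immersed $\Gamma_T$ with exactly one multiple point. After a rigid motion, and after passing to the complement if $\lambda<0$, this point is the origin, and near it the complement of $E_T$ is $\{u_-(x)\le y\le u_+(x)\}$ with $u_\pm(0)=u_\pm'(0)=0$. We require that $w=u_+-u_-$ satisfies
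\begin{equation}\label{trans}
0<w''(0)<2\lambda(T^-).
\end{equation}
The second inequality says that the gap closes with nonzero speed. The flow is continued by joining the two sides of $E_T$ at the origin, as described in Section \ref{s:events}.

A \emph{regular flow} is a solution of \eqref{flow} that is smooth except for a locally finite set of simple events. A collision with $\lambda>0$ has $n_0>n_1$. It either joins two curves and lowers $n_0$ by one, or splits one curve and raises $n_1$ by one. The case $\lambda<0$ is symmetric. Therefore
\begin{equation}\label{top}
\max(n_0,n_1)\ \text{ is nonincreasing, and drops when two different curves collide.}
\end{equation}
Since $L\ge2\sqrt{\pi|E|}$, the function $\lambda$ is bounded along a regular flow.

\section{The linearized flow}

The normal variation $\phi$ of a family of solutions of \eqref{flow} satisfies
\begin{equation}\label{lin}
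\phi_t=\phi_{ss}+\kappa^2\phi+\mu,\quad\text{that is,}\quad
\pa_t(\phi\,ds)=(\phi_{ss}+\lambda\kappa\phi+\mu)\,ds,\qquad \mu=-\frac\lambda L\int\kappa\phi .
\end{equation}
The integral $\int\psi\phi$ is constant in time if $\psi$, with average $\bar\psi$, solves the adjoint equation
\begin{equation}\label{adj}
-\psi_t=\psi_{ss}+\lambda\kappa(\psi-\bar\psi).
\end{equation}
Neither of the next two lemmas involves a pointwise curvature bound. The first uses an interaction functional in the spirit of \cite{Bony}, and the second the logarithmic convexity method of \cite{AN}.

\begin{lemma}\label{l:L1}
Consider a smooth solution of \eqref{flow} on $[t_1,t_2]$ with $t_2-t_1\le1$. Set $\eta=L(t_1)-L(t_2)+t_2-t_1$ and $M=\int|\phi(t_1)|$. Then
\[
\sup_t\int|\phi|\le CM,\qquad \int_{t_1}^{t_2}\Big(|\mu|+\int|\kappa\phi|\Big)dt\le C\sqrt\eta\,M,\qquad \sup|\psi(t_1)|\le C\sup|\psi(t_2)|,
\]
where $C$ depends only on bounds for $|\lambda|$, $L$, $1/L$ and the number of curves.
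\end{lemma}

\begin{proof}
Two points $p,q$ of a curve $\gamma_i$ of length $L_i$ divide it into arcs of lengths $a$ and $b$. Set $K(p,q)=L(t_1)-ab/(a+b)$. Then $K_{ss}=2/L_i-2\delta_{p=q}$ in each variable, and $|\pa_tK|\le\int|\kappa V|$. The quantity
\[
Q=\sum_i\int_{\gamma_i}\int_{\gamma_i}K(p,q)\,|\phi(p)|\,|\phi(q)|
\]
is comparable to $(\int|\phi|)^2$. By \eqref{lin}, Kato's inequality and $4\pi^2/L_i\le\int\kappa^2$,
\[
Q'\le-4\int\phi^2+C\Big(1+\int\kappa^2\Big)Q+CQ^{1/2}\int|\kappa\phi|\le-3\int\phi^2+C\Big(1+\int\kappa^2\Big)Q .
\]
By \eqref{diss} we have $\iint\kappa^2\le C\eta$. Gronwall's lemma gives $\sup Q+\iint\phi^2\le CM^2$. The second estimate follows by the Cauchy--Schwarz inequality, and the third by duality.
\end{proof}

\begin{lemma}\label{l:back}
Consider a smooth solution of \eqref{flow} on $(t_1,t_2]$ with $|\lambda|\le\lambda_0$. If $\psi$ solves \eqref{adj} and $\int\psi^2\to0$ as $t\downarrow t_1$, then $\psi\equiv0$.
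\end{lemma}

\begin{proof}
In this proof a prime denotes $-d/dt$. Set
\[
\xi=\psi-\bar\psi,\quad f=\lambda\kappa\xi,\quad Y=\xi_{ss}+\tfrac12f,\quad q=\kappa^2-\lambda\kappa,\quad I=\int\xi^2,\quad D=\int\xi_s^2 .
\]
Since $(ds)'=q\,ds$, we have $D=-\int\xi Y+\frac12\int\xi f$ and
\[
I'=2\int\xi Y+\int\xi f+\int q\xi^2,\qquad D'=-2\int Y^2+\frac12\int f^2-\int q\xi_s^2 .
\]
Where $I>0$, let $\mathcal N=D/I$. Using $(\int\xi Y)^2\le I\int Y^2$ and $2q\ge\kappa^2-\lambda^2$, we obtain
\[
\mathcal N'\le\frac1I\Big(\frac12\int f^2-\int q\xi_s^2-\mathcal N\int q\xi^2\Big)\le\frac{\lambda^2-\mathcal N}{2I}\int\kappa^2\xi^2+\lambda^2\mathcal N .
\]
Thus $\mathcal N'\le\lambda_0^2\mathcal N$ whenever $\mathcal N\ge\lambda_0^2$, and $\mathcal N$ stays bounded as $t$ decreases. Moreover,
\[
I'=-2D+\int(\kappa^2+\lambda\kappa)\xi^2\ge-(2\mathcal N+\lambda_0^2)I .
\]
So if $I$ is positive at some time, it does not tend to zero as $t\downarrow t_1$. Hence $I\equiv0$. Then $\psi$ is constant by \eqref{adj}, and the constant is zero.
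\end{proof}

We say that a map between open sets of smooth configurations has \emph{property} (D) if it is continuous, sends $C^1$ families to $C^1$ families, and acts on normal variations by a continuous linear map with dense range in $C^\infty$. Here families have finitely many parameters and take values in $C^\infty$. Property (D) is stable under composition.

The solution map over a smooth time interval has property (D). Indeed, a distribution annihilating the range of the differential generates a solution of \eqref{adj} that is smooth at earlier times and vanishes at the initial time. It is zero by Lemma \ref{l:back}. For the same reason, a space of variations that is dense in $C^0$ becomes dense in $C^\infty$ at later times.

\section{Passing through simple events}\label{s:events}

Consider a collision at time $0$, in the coordinates of \eqref{trans}. Let $\rho>0$ be small and $|\eps|\le c_0\rho^2$, where $c_0$ is a small constant. Move $\Gamma_0$ by $\eps\nu$, and call $u_\pm^\eps$ the resulting graphs. Define $E^{\rho,\eps}\in\cS$ by replacing the gap near the origin with
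\[
\{(u^\eps_+(x)-y)(y-u^\eps_-(x))\ge\rho^4\zeta(x)\},
\]
where $\zeta$ is a fixed cutoff function equal to $1$ near $0$. This joins the two sides by a bridge of width comparable to $\rho$. The average curvature of the new set is nonnegative, because $n_0-n_1$ has dropped by one.

\begin{lemma}\label{l:surgery}
There are $\delta,C>0$, independent of $\rho$ and $\eps$, such that the evolution of $E^{\rho,\eps}$ by \eqref{flow}, or with any continuous forcing $0\le\lambda\le\lambda_0$, is smooth and embedded on $[0,\delta]$ and has $\kappa\le C$. Away from the point $(0,0)$ of space-time these flows satisfy uniform $C^\infty$ estimates, and their limits are embedded for $t>0$. All this is uniform for collisions close to the given one.
\end{lemma}

\begin{proof}
Near the origin the initial boundary consists of the graphs of $\frac12(u_+^\eps+u_-^\eps)\pm\omega$, where $\omega=(w_\eps^2/4-\rho^4)^{1/2}$ and $w_\eps=u^\eps_+-u^\eps_-\ge2\rho^2$. There $(w_\eps')^2\approx w_\eps\approx x^2$, so
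\[
\omega''=\frac{w_\eps w_\eps''}{4\omega}-\frac{\rho^4(w_\eps')^2}{4\omega^3}\le C .
\]
Hence $\kappa\le C$ initially, and this persists for a short time by \eqref{evol}. By White's theorem, outside any fixed ball $B_r$ the flow stays smoothly close to $\Gamma_0$ for a time depending only on $r$.

Inside $B_r$ there are two arcs, on the right and on the left. Consider the Killing field $Z=(1-ky,kx)$ with $k=\frac12(u_+''+u_-'')(0)$. In the gap, its derivatives of $u_+^\eps-y$ and of $y-u_-^\eps$ both equal $\frac12w''(0)x+O(x^2)$. So $J=Z\cdot\nu$ is initially positive on the right arc, and $J\ge c>0$ at the endpoints of this arc at all times. Also $J_t=J_{ss}+\kappa^2J$. Let $\ell$ be the arclength from one endpoint plus $\int_0^t\int|\kappa V|$. Then $\ell\le C$ and $\pa_t\ell\ge0$, so $c\operatorname{erfc}(\ell/2\sqrt t)$ is a subsolution of the heat equation on the arc. Therefore $J$ stays positive, and $J\ge c\operatorname{erfc}(C/\sqrt t)$.

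Thus the arc is a graph in the direction of the orbits of $Z$, with a gradient bound that is uniform for positive times. This gives existence and the estimates. The left arc is treated in the same way. The two arcs cannot touch, even in a limit, because $E$ lies between them and $\lambda\ge0$.
\end{proof}

Let $E^\rho_t$ be the solution of \eqref{flow} starting from $E^{\rho,0}$. The variation of $E^{\rho,0}$ in $\rho$ has $L^1$ norm at most $C\rho^2$. By Lemmas \ref{l:L1} and \ref{l:surgery}, $E^\rho_t$ converges as $\rho\to0$ to a smooth solution $E_t$, $t\in(0,\delta]$, which for the same reason does not depend on $\zeta$. \emph{This is the continuation after the collision.}

As $t\downarrow0$, $\Gamma_t\to\Gamma_0$ smoothly away from the origin. Since $L(t)\le L(0)$, the length measures converge as well. Since $\kappa\le C$, each of the two arcs of $\Gamma_t\cap B_r$ satisfies, for small $t$,
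\begin{equation}\label{tip}
\int_{\rm arc}|\kappa|=\pi+O(r).
\end{equation}

\begin{proposition}\label{p:D}
Suppose that $E\in\cS$ has a regular flow on $[0,t]$ and that $t$ is not an event time. Then all nearby sets have regular flows on $[0,t]$ with the same sequence of events, and the map $E\mapsto E_t$ has property {\rm(D)}.
\end{proposition}

\begin{proof}
It is enough to cross one event, at time $T$. We denote the parameter of a family by $\sigma$.

\textbf{Case 1:} \emph{Collision.} By \eqref{trans} and the implicit function theorem, nearby flows have a simple collision at a time $T(\sigma)$ of class $C^1$. If $p,q$ are the colliding points, then
\begin{equation}\label{dT}
T'(\sigma)=-\frac{\phi(p,T^-)+\phi(q,T^-)}{V(p,T^-)+V(q,T^-)} .
\end{equation}
Replace each set by its version $E^{\rho,0}$ at time $T(\sigma)$, and let it flow up to a fixed time $t\in(T,T+\delta)$. This gives a $C^1$ family, which converges to the true one as $\rho\to0$, uniformly in $\sigma$. Its variation is $\phi^\rho(t)-T'(\sigma)V(t)$, where $\phi^\rho$ solves \eqref{lin} and starts from the variation of $E^{\rho,0}$ in $\sigma$. Away from the collision point this initial value converges to $\phi(T^-)+T'V(T^-)$. Its $L^1$ norm in $B_r$ is at most $Cr$, because $\int_{|x|\le r}w/\omega\,dx\le Cr$.

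By Lemmas \ref{l:L1} and \ref{l:surgery}, $\phi^\rho(t)$ is bounded in $C^\infty$. Test it with a smooth function, and solve \eqref{adj} backward from this function. The adjoint solutions are uniformly bounded. By interior estimates they converge, up to the collision time and away from the collision point, to the bounded adjoint solution $\psi$ of the limit flow. This holds along any sequence $\rho_j\to0$, $\sigma_j\to\sigma$. Hence the variations converge locally uniformly and the true family is $C^1$. Its variation satisfies
\[
\int\psi(t)\phi(t)=\int_{\Gamma_T}\psi(T^+)\phi(T^-)+a\,\big(\phi(p,T^-)+\phi(q,T^-)\big),
\]
with a number $a$ that depends on $\psi$ but not on $\phi$.

If this vanishes for a dense set of $\phi(T^-)$, then the distribution $\psi(T^+)+a(\delta_p+\delta_q)$ is zero. Thus $\psi(T^+)=0$, and $\int\psi^2\to0$ as the time decreases to $T$. Lemma \ref{l:back} gives $\psi\equiv0$, so the range is dense.

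\textbf{Case 2:} \emph{Extinction.} Start at a time $t_1$ close to $T$. For nearby data the small curve $\gamma$ has Gaussian ratios below $2$, so it can only become singular by shrinking to a round point. It does so at a time near $T$, since the area it encloses has derivative $-2\pi+O(P(\gamma))$. The other curves stay smooth and embedded.

Delete $\gamma$ at the time when this area equals $\rho$. This gives a $C^1$ family. At the deletion time its variation jumps by a constant, which is a bounded multiple of $\int_\gamma\phi$. By Lemma \ref{l:L1} and \eqref{lin}, both $\int_\gamma\phi$ and the restriction of $\phi$ to the other curves converge at the extinction time, uniformly in $\sigma$. Letting $\rho\to0$, we see that the true family is $C^1$.

Finally, let $\phi(t_1)$ be close to $0$ on $\gamma$ and close to a prescribed smooth function on the other curves. By the same estimate, $\phi(T^+)$ is uniformly close to that function if $t_1$ is close to $T$. So the variations at time $T^+$ are dense in $C^0$, which suffices.
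\end{proof}

\section{Points of multiplicity two}\label{s:double}

A \emph{pruned flow} is a single embedded closed curve $\gamma_t$ moving by a forced flow, except at a locally finite set of times. At each of these times it has a simple collision with itself, continued as in Section \ref{s:events}, and one of the two resulting curves is discarded. We call this a \emph{cut}. Cuts are points of density two. They only remove length, so the monotonicity formula and the description of blow-ups in Section \ref{s:forced} remain valid. Each curve of a smooth solution is a pruned flow without cuts.

\begin{lemma}\label{l:sheets}
Suppose that pruned flows with $\sup|\lambda|\to0$ and bounded length ratios converge, on an open time interval, to a static line with multiplicity $m$. Then on every compact set they eventually have no cuts and consist of $m$ graphs, which tend to zero with all their $x$-derivatives.
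\end{lemma}

\begin{proof}
Apply the monotonicity formula centered at one point of the line, with two different final times. The Gaussian integrals tend to the constant $m$. Hence, locally, both $\iint\kappa^2$ and the total discarded length tend to zero. Let $\zeta\ge0$ be a cutoff function. By \eqref{evol}, between cuts,
\[
\frac d{dt}\int\zeta|\kappa|\le C\int_{\operatorname{spt}\zeta}(|\kappa|+\kappa^2).
\]
A loop $\beta$ discarded at a point $z$ has $\int_\beta|\kappa|\ge\pi$. So by \eqref{tip} the jump of $\int\zeta|\kappa|$ at this cut is at most
\[
\pi\big(\zeta(z)-\min_\beta\zeta\big)\le C\mathcal H^1(\beta\cap\operatorname{spt}\zeta).
\]
Starting from a time where $\int\kappa^2$ is locally small, we find that $\int\zeta|\kappa|\to0$ uniformly at later times. By \eqref{tip} there are no cuts, and all arcs are almost straight. Interior estimates for \eqref{graph} complete the proof.
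\end{proof}

\begin{lemma}\label{l:graph}
Let $v$ solve \eqref{graph} in $(-2d,2d)\times(-d^2,0]$, with $d\le1$, $|v_x|\le1$ and $|v|\le H$.
\begin{enumerate}
\item[(i)] For $t\ge-d^2/2$ we have $|v_{xx}|+|v_t|\le C(Hd^{-2}+\lambda_0)$ on $[-d,d]$. Moreover, $v(\cdot,t)$ extends holomorphically to the $cd$-neighborhood of $[-d,d]$, with $|v_x|\le2$ and $|1+v_x^2|\ge\frac12$.
\item[(ii)] Let $\tau\le cd^2$. Consider a pruned flow, or another graph, that avoids the top and the bottom of $[-d,d]\times[-H,H]$. Suppose its uppermost arcs in this box have the same forcing and co-orientation as $v$. If it lies below $v$ at time $-\tau$, then at later times it lies below $v+CHe^{-cd^2/\tau}$ over $[-d/2,d/2]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first bound is the interior estimate. For analyticity we use Angenent's parameter trick \cite{Ang}. Scale to $d=1$ and take a space-time cutoff function $\zeta$. The function $v(x+a\zeta(x,t),t)$ has the same parabolic boundary values as $v$. It solves an equation that depends holomorphically on $a$ and on the unknown in $W^{2,1}_4$, a space which controls the slope uniformly. At $a=0$ the linearization is uniformly invertible by the $L^p$ theory. The implicit function theorem gives a holomorphic extension to $|a|<c$.

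For (ii), let $k=d/(12\tau)$ and $h=4He^{3k^2(t+\tau)-kd}\cosh kx$. Since $|v_{xx}|+\lambda_0\le C/d\le k$, we have $h_t>h_{xx}+(|v_{xx}|+\lambda_0)|h_x|$. So $v+h$ is a strict supersolution, and it exceeds $H$ at $x=\pm d$. Cuts only remove points, so the maximum principle applies.
\end{proof}

Suppose that two graphs $u_-<u_+$ with slopes at most $1$ are given over an interval, up to time $-\tau$. Extend $u_\pm(\cdot,-\tau)$ by constants and solve \eqref{graph} on $\R\times[-\tau,0]$, each with its own sign. We call the resulting functions $v_\pm$, taken equal to $u_\pm$ before time $-\tau$, the \emph{continuations from time $-\tau$}. They have slopes at most $1$, and they may cross. From now on $\alpha=0.45$.

\begin{lemma}\label{l:structure}
Let $\gamma_t$, $t<0$, be a pruned flow whose tangent flow at $X=(0,0)$ is a line with multiplicity $m\ge2$. Then $m=2$, and we call $X$ a \emph{double point}. After a rotation, the following holds in a small square around the origin, for small $|t|$.
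\begin{enumerate}
\item[(i)] $\gamma_t\subset\{|y|\le C(|x|+|t|^{1/2})^{3/2}\}$.
\item[(ii)] Over $|x|\le|t|^\alpha$ the curve consists of two graphs $u_-<u_+$ with slopes $o(1)$. The segment $S_t$ joining them at $x=0$ has length at most $C_0\lambda_0|t|$, with $C_0$ absolute. If $\lambda\ge0$, then $\nu$ points into the region between the graphs.
\item[(iii)] Suppose that one of the two arcs of $\gamma_t$ joining the ends of $S_t$ lies in a small ball $B_r$. We call the region bounded by this arc and $S_t$ a \emph{finger}. Its area is at least $(\pi-o(1))|t|$ as $r,t\to0$. If there are no cuts and the area tends to zero, it equals $(\pi+o(1))|t|$.
\end{enumerate}
The constants and the terms $o(1)$ are uniform along any sequence of double points $X_j\to X$, of this flow or of smooth flows converging smoothly to it for $t<0$.
\end{lemma}

\begin{proof}
For such a sequence, monotonicity gives $\sup_j|\Theta(X_j,\rho)-2|\to0$ as $\rho\to0$. So all blow-ups centered at the points $X_j$ are double lines, and the arguments below are uniform in $j$.

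\textbf{Step 1:} \emph{The gap.} By Lemma \ref{l:sheets}, for each $R$ and small $\tau$, the flow in $B_{R\sqrt\tau}$ at times comparable to $-\tau$ consists of $m$ graphs with small slopes over some line. The difference $w>0$ of two of them solves
\[
w_t=(aw_x)_x+bw_x+f,\qquad \tfrac12\le a\le1,\quad |b|\le\lambda_0,\quad|f|\le3\lambda_0 .
\]
Let $g(\tau)$ be their distance in $B_{R\sqrt\tau}$ at time $-\tau$. If $R$ is a large absolute constant, the maximum principle gives $g(\tau/4)\ge\frac34g(\tau)-\tau\sup f^-$. Since $g(\tau)=o(\sqrt\tau)$, iteration yields $g(\tau)\le2\tau\sup f^-$. This excludes $f\ge0$. So no two sheets have the same co-orientation, and $m=2$. It also proves the last claim in (ii). The Harnack inequality now gives $w\le C_R\lambda_0\tau$ in $B_{R\sqrt\tau}$ for every $R$.

\textbf{Step 2:} \emph{Flatness.} Let $F(\rho)$ be the least number such that, for all $t\in[-\rho^2,0)$, the set $\gamma_t\cap B_{4\rho}$ lies within distance $\rho F(\rho)$ of one line through the origin. Then $F(\rho)\to0$ as $\rho\to0$. Use this line as the $x$-axis, and take the continuations $v_\pm$ over $[-2\rho,2\rho]$ from time $-\rho^2/R^2$. By Step 1, $|v_+-v_-|\le C_R\rho^2$. Lemma \ref{l:graph}, with $H=2\rho F(\rho)+C\rho^2$, gives for small $\theta$
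\[
\theta\rho\,F(\theta\rho)\le CH(\theta^2+e^{-cR^2})+C_R\rho^2 .
\]
Choosing first $\theta$ and then $R$, we obtain $F(\theta\rho)\le\theta^{1/2}F(\rho)+C\rho$. Hence $F(\rho)\le C\rho^{1/2}$, the lines converge, and (i) follows.

\textbf{Step 3:} \emph{Fingers.} By the maximum principle the arc bounding a finger stays in $B_{r+\lambda_0|t|}$. So it has length $o(1)$, and it turns by $\pi+o(1)$. Between cuts the area therefore has derivative $-\pi+o(1)$.

The two sheets at $x=0$ persist, so a cut can only affect the arc by removing a loop from it. Such a cut is a double point close to $X$. Follow its two sheets from small scales up to a fixed scale, where they are the sheets of $X$. This shows that the thin region at the cut lies on the same side of $\gamma_t$ as $S_t$. So the cut removes part of the finger, and the area jumps down. Since the area remains nonnegative until time $0$, (iii) follows.

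\textbf{Step 4:} \emph{The two graphs.} Let $\tau\to0$ and $|x_0|\le2\tau^\alpha$, and rescale by $\tau^{-1/2}$ around $(x_0,0)$. As $3\alpha/2>1/2$, by (i) every limit is supported on a line. Its multiplicity is constant in space and nonincreasing in time. It is at most $2$ by upper semicontinuity. It is even, because the regions above and below lie on the same side of $\gamma_t$. If it vanished at some negative time, then the vertical segment at $x_0$ would miss $\gamma_t$ for some $|t|\ge c\tau$ of order $\tau$. There would be a finger of area $O(\tau^{5\alpha/2})=o(\tau)$, against (iii). So the limit is a double line, and Lemma \ref{l:sheets} gives (ii).
\end{proof}

\begin{proposition}\label{p:dich}
Let $X=(0,0)$ be a double point. Then either $\gamma_t$ consists near $X$ of two graphs that are smooth up to time $0$, or $X$ is isolated among the double points with $t\le0$.
\end{proposition}

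\begin{proof}
For small dyadic $\tau$, let $v^\tau_\pm$ be the continuations over $|x|\le\tau^\alpha$ from time $-\tau$, and let $w^\tau=v_+^\tau-v_-^\tau$. Note that $\tau^{2\alpha-1}=\tau^{-0.1}$. Lemma \ref{l:graph} and the two-constants theorem give
\begin{equation}\label{tele}
|v_\pm^\tau-v_\pm^{\tau/2}|\le e^{-c\tau^{-0.1}}\qquad\text{for }x\in\mathbb C,\ |x|\le c\tau^\alpha,\ t\in[-\tau,0].
\end{equation}
Sum over dyadic scales and use the Cauchy estimates. We find that $\pa_tv^\tau_\pm$ and each $\pa_x^jv^\tau_\pm$ are bounded independently of $\tau$ for $|x|\le c\tau^\alpha$ and $t\in[-\tau,0]$. Also $|v^\tau_\pm(0,0)|\le Ce^{-c\tau^{-0.1}}$, and the Taylor coefficients of $w^\tau(\cdot,0)$ at $0$ have limits $a_j$ as $\tau\to0$.

\textbf{Case 1:} \emph{There is a first $n$ with $a_n\ne0$.} Suppose that other double points $Y=(x_1,y_1,t_1)$ with $t_1\le0$ tend to $X$. By Lemma \ref{l:structure}, $x_1\ne0$ and $|t_1|^\alpha\le|x_1|$. Choose $\tau\approx|x_1|^{2.1}$, so that $|t_1|\ll\tau$ and $|x_1|\ll\tau^\alpha$. Lemma \ref{l:structure} holds uniformly at $Y$, and by (i) the tangent line at $Y$ is almost horizontal. So the summation of \eqref{tele} can also be carried out around $Y$, in the same coordinates. It gives $|v^\tau_\pm(x_1,t_1)-y_1|\le Ce^{-c\tau^{-0.1}}$. On the other hand,
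\[
w^\tau(x,t_1)=a_nx^n+O(|x_1|^{n+1}+|t_1|)\qquad\text{for }|x|\le|x_1| .
\]
Therefore $|x_1|^n\le C|t_1|$. In particular $t_1<0$, and $Y$ is a cut. By (i) at $Y$, the vertical segment through $Y$ meets $\gamma_{t_1}$ only at $Y$. So just after the cut there is a finger between $x=0$ and $x=x_1$. By Lemma \ref{l:graph}(ii) its area is at most $C|x_1||t_1|$. This contradicts Lemma \ref{l:structure}(iii).

\textbf{Case 2:} \emph{All $a_j$ vanish.} By \eqref{tele}, the $j$-th Taylor coefficient of $w^\tau(\cdot,0)$, multiplied by $(c\tau^\alpha)^j$, is at most $\sum_{k\ge0}2^{kj}\exp(-c2^{0.1k}\tau^{-0.1})$. We use this for $j\le c'\tau^{-0.1}$, and the Cauchy estimate for larger $j$. With a smaller $c$, we obtain
\begin{equation}\label{flat}
|w^\tau(x,0)|\le e^{-c\tau^{-0.1}}\qquad\text{for }|x|\le c\tau^\alpha .
\end{equation}
Take $\tau_1$ small and set
\[
\tau_{k+1}=\tau_k^2,\qquad r_1=\tau_1^\alpha,\qquad d_k=\frac{r_1}{20k^2},\qquad r_{k+1}=r_k-3d_k .
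\]
Then $r_k\ge r_1/2$ and $\tau_kd_k^{-2}\le\tau_k^{1/20}$. We claim that $\gamma_t$ consists of two graphs with slopes at most $1-2^{-k}$ for $|x|\le r_k$ and $t\in[-r_1^2,-\tau_k]$. This gives the first alternative. The case $k=1$ is Lemma \ref{l:structure}(ii).

Assume the claim for $k$. Let $v_\pm$ be the continuations over $|x|\le r_k$ from time $-\tau_k$, and let $W=v_+-v_-$. By Lemma \ref{l:graph}(ii), $W$ satisfies \eqref{flat} with $\tau=\tau_k$. It is holomorphic and bounded in the disk $|x|\le cr_1$ and in the $cd_k$-neighborhood of $I_k=\{|x|\le r_k-2d_k\}$. Apply the three circles theorem, first in the disk and then along a chain of $Ck^2$ disks. In a smaller neighborhood of $I_k$ we get
\[
|W(\cdot,0)|\le C\exp\big(-C^{-k^2}\tau_k^{-0.1}/|\log\tau_k|\big)\le\tau_k^{10}.
\]
By \eqref{graph}, $|W_t|\le C(|W_{xx}|+|W_x|/d_k+1)$. By the Cauchy estimates, a bound $|W|\le M$ for $t\in[-\tau_k,0]$ thus improves to $C\tau_k+C\tau_k^{1/20}M$ in a slightly smaller neighborhood. Twenty such steps give $|W|\le C\tau_k$. Hence $|W_t|\le C$ and $|W|\le C|t|+\tau_k^{10}$ on $I_k$.

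By Lemma \ref{l:graph}(ii), for $t\in[-\tau_k,-\tau_k^3]$ the curve over $I_k$ lies within $C|t|$ of the graph of $v_+$. A finger over $I_k$ would have area at most $Cr_1|t|$, which is impossible. We now repeat Step 4 of Lemma \ref{l:structure}, noting that the graph of $v_+$ blows up to a static line at the scale $|t|^{1/2}$. If $\tau_1$ is small, independently of $k$, it shows that $\gamma_t$ consists of two graphs with second derivatives at most $|t|^{-1/2}$, for $|x|\le r_{k+1}$ and $t\in[-\tau_k,-\tau_{k+1}]$. By interpolation their slopes differ from $\pa_xv_+$ by at most $C\tau_k^{1/4}$. After time $-\tau_k$ the function $\pa_xv_+$ changes by at most $C\tau_kd_k^{-2}$. The sum of these errors is less than $2^{-k-1}$, and the claim follows.
\end{proof}

A double point of a flow without cuts, near which the curvature is unbounded, is called a \emph{cusp}.

\begin{corollary}\label{c:sing}
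\begin{enumerate}
\item[(i)] The events of a regular flow do not accumulate in finite time.
\item[(ii)] At a finite singular time $T$ of a smooth solution, each curve either converges smoothly, or shrinks to a round point, or has a cusp.
\item[(iii)] At a cusp there is a finger that shrinks to the cusp. Either the same holds on both sides of $S_t$, or the curve has a point of density one at time $T$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Otherwise there are infinitely many collisions before a finite time $T$. By \eqref{top}, all but finitely many of them split a curve in two. K\"onig's lemma gives an infinite line of descent, that is, a pruned flow whose cuts accumulate at a point $(z,T)$. This point has density at least $2$, so it is a double point. This contradicts Proposition \ref{p:dich}.

(ii) This follows from Section \ref{s:forced} and Lemma \ref{l:structure}.

(iii) By Proposition \ref{p:dich}, at time $T$ all other points near the cusp have density at most one. So for almost every small $r$ the flow is smooth near the circle of radius $r$ around the cusp, and transversal to it. For $t$ near $T$ the curve inside this circle has a fixed number of components, each of which is a forced flow there. If the two sheets belonged to different components, each would have density one and be smooth. Hence one component contains both sheets, and there is a finger inside the circle. If the curve meets one of these circles at time $T$, it has a point of density one. Otherwise it shrinks to the cusp.
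\end{proof}

\section{Generic regular flows}\label{s:generic}

\begin{proposition}\label{p:next}
Let $U\subset\cS$ be a nonempty open set of data whose flows are regular through their first $i\ge0$ events. Then $U$ contains a set whose flow either has no further singularity or has a simple event as its next singularity.
\end{proposition}

\begin{proof}
We may assume that the next singular time $T$ is finite on $U$. Shrinking $U$ and passing to complements if necessary, we may assume that after the $i$-th event $\lambda\ge0$ and the constants in Lemma \ref{l:L1} are uniform. The total absolute curvature is then uniformly bounded by \eqref{evol} and \eqref{tip}. So are the length ratios, since $\mathcal H^1(\Gamma\cap B_r)\le r\int|\kappa|$.

We use Proposition \ref{p:D} as follows. Given $E^0\in U$, a time $t_1$ just before $T$, and a smooth function on $\Gamma_{t_1}$, there is a family $E^\sigma\in U$, $\sigma\in[0,\sigma_0]$, whose variation $\phi(t_1)$ is as close as we like to this function, for all $\sigma$.

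\textbf{Step 1:} \emph{Some flow has no cusp at time $T$.} Suppose that all of them have one, and fix a small $\eta>0$. Choose $E^0$ that minimizes $L(T^-)$ over $U$ up to an error $\eta$. Then choose $t_1$ close to $T(0)$ and a family with $|\phi(t_1)-1|\le\frac1{10}$. Between $t_1$ and $\min(T(\sigma),T(0))$ the length drops by at most $2\eta$. Lemma \ref{l:L1} and the maximum principle give $\phi\ge\frac12$ on this interval. Testing \eqref{lin} with a cutoff function at the scale $r=\eta^{1/4}$, we also get
\begin{equation}\label{mass}
\int_{\Gamma_t\cap B_r(z)}\phi\le C\big(r+\eta r^{-2}+\sqrt\eta\,r^{-1}\big)\le c_1:=\frac1{4C_0\lambda_0}\qquad\text{for all }z .
\end{equation}
Thus, as long as all intermediate flows are smooth, corresponding curves $\gamma=\gamma^\sigma$ and $\tilde\gamma=\gamma^{\sigma+\eps}$ bound an annulus. It has width at least $\eps/2$, and area at most $c_1\eps$ in each ball of radius $r$.

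We first claim that if $T(\sigma)\le T(0)$, then for small $\eps>0$
\begin{equation}\label{earlier}
\min_{[\sigma,\sigma+\eps]}T\le T(\sigma)-c_1\eps .
\end{equation}
Otherwise all these flows are smooth at time $t=T(\sigma)-c_1\eps$. Let $\gamma$ have a cusp. The segment $S_t$ lies on the same side of $\gamma_t$ as $\tilde\gamma_t$ and divides this side into two parts. It has length at most $\eps/4$, so it misses $\tilde\gamma_t$. Hence $\tilde\gamma_t$ lies in one part, and the other part lies in the annulus. The latter is not a shrinking finger, since that would have area at least $3c_1\eps$. By Corollary \ref{c:sing}(iii), $\tilde\gamma_t$ then lies in the shrinking finger, while $\gamma$ has a point of density one at time $T(\sigma)$. This is impossible, because $\tilde\gamma_t$ passes near that point. This proves \eqref{earlier}.

The function $T$ is lower semicontinuous. By \eqref{earlier}, its minimum over $[0,\sigma]$ can only be attained at $\sigma$. So $T$ is decreasing and right continuous, and $\tau:=T(\sigma)-T(\sigma+\eps)\ge c_1\eps$ for small $\eps$.

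Fix one of the curves, and let $A$ be the set of $\sigma$ for which it has a cusp $z(\sigma)$. We claim next that for $\sigma\in A$ and small $\eps>0$ with $\sigma+\eps\in A$,
\begin{equation}\label{apart}
|z(\sigma+\eps)-z(\sigma)|\ge\eps^{0.49}.
\end{equation}
Suppose this fails along a sequence $\eps\to0$. Then Lemma \ref{l:structure} holds uniformly at the cusps, which are at distance $O(\tau^{0.49})\ll\tau^\alpha$ from each other. Consider the time $t=T(\sigma)-2\tau$. A shrinking finger of $\gamma_t$ has area $(2\pi+o(1))\tau$. The segment $S_t$ meets $\tilde\gamma_t$ exactly twice. So the part of this finger outside the annulus agrees with a finger of $\tilde\gamma_t$, up to an area $O(\tau^{0.49\cdot5/2})=o(\tau)$.

We may assume that the latter finger shrinks to $z(\sigma+\eps)$. Indeed, if $\gamma$ has two shrinking fingers, we choose the appropriate one. If not, the other arc of $\tilde\gamma$ passes near a point of density one of $\gamma$ and does not shrink. Hence the finger of $\tilde\gamma_t$ has area $(\pi+o(1))\tau$. The annulus then has area at least $3\tau\ge3c_1\eps$ near $z(\sigma)$, which contradicts \eqref{mass}. This proves \eqref{apart}.

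We conclude by a dimension count of the kind used in \cite{FRS}. By \eqref{apart}, $A$ is a countable union of images of planar sets under H\"older maps of exponent $1/0.49$. So its Hausdorff dimension is at most $0.98$. Finitely many such sets cannot cover $[0,\sigma_0]$, and Step 1 follows.

\textbf{Step 2:} \emph{Extinctions.} Let $E^0$ have no cusp, and suppose that curves $\gamma_1,\dots,\gamma_n$ with $n\ge1$ shrink to round points at time $T$. Call the other curves large. They avoid these points, since no tangent flow contains both a circle and a line. Let nearby data evolve as immersed curves, ignoring contacts. As in Proposition \ref{p:D}, they stay smooth until the first time $T_e(\sigma)$ at which some $\gamma_j$ shrinks to a round point. If $t_1$ is close to $T$, the length drops little after $t_1$.

Let $A_j$ be the area enclosed by $\gamma_j$. Choose $\phi(t_1)$ close to $-1$ on the large curves, and close to constants on the $\gamma_j$, in such a way that $\pa_\sigma A_1\approx-1$ and $\pa_\sigma A_j\approx1$ for $j\ge2$. Its $L^1$ norm is bounded independently of $t_1$. By Lemma \ref{l:L1} and \eqref{lin}, up to time $\min(T,T_e)$ we have
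\[
\phi\le-\tfrac12\ \text{ on the large curves},\qquad\pa_\sigma A_1\le-\tfrac12,\qquad\pa_\sigma A_j\ge\tfrac12\quad(j\ge2).
\]
Let $\sigma$ minimize $T_e$ on $[0,\sigma_0]$. Since $A_1$ cannot become negative, $T_e(\sigma)<T$, and so $\sigma>0$. Then only $\gamma_1$ disappears at time $T_e(\sigma)$. Up to that time the large curves are small inward normal graphs over those of $E^0_t$. They are embedded and disjoint, because the large curves of $E^0_t$ can only approach each other from the outside.

If $n=1$, this is a simple extinction. If $n>1$, the new flow has no cusp and at most one shrinking curve at its singular time. So we are reduced to the case $n=1$ or to Step 3.

\textbf{Step 3:} \emph{Collisions.} Suppose that all curves converge smoothly at time $T$, so that some arcs touch. The immersed flow continues a little beyond $T$, and property (D) holds at these times. A variation close to $1$ at time $T$ makes the arcs overlap. So there is an open set of data whose first contact occurs while the immersed flow is smooth.

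A contact of points $p,q$ at time $t$ that violates \eqref{trans} solves
\[
\gamma(p)=\gamma(q),\qquad\nu(p)=-\nu(q),\qquad\kappa(p)+\kappa(q)\in\{0,2\lambda\}.
\]
These are four equations in three unknowns. By (D), the $2$-jets of $\phi$ at $p$ and $q$ and the number $\mu$ can be prescribed independently. By compactness there is a $C^1$ family with $k$ parameters for which the equations have full rank. Their solutions form a manifold of dimension $k-1$, so for almost every parameter there is none. For such a parameter the first contacts are finite in number and occur at distinct points. By \eqref{dT} and (D), a further perturbation makes one of them occur strictly first.
\end{proof}

Let $\mathcal G\subset\cS$ be the set of data that have a regular flow which at some time, not an event time, is a single uniformly convex set. From then on the flow is smooth and converges exponentially fast to a disk \cite{Gage,ES}.

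\begin{proposition}\label{p:G}
The set $\mathcal G$ is open and dense in $\cS$.
\end{proposition}

\begin{proof}
Openness follows from Proposition \ref{p:D}. By Propositions \ref{p:D} and \ref{p:next}, for each $k$ the data whose flow is regular beyond time $k$, or through $k$ events, form an open and dense set. By Baire's theorem and Corollary \ref{c:sing}(i), the set $\mathcal R$ of data with a regular flow on $[0,\infty)$ is dense. For $E\in\mathcal R$, let $N(E)$ be the final value of $\max(n_0,n_1)$. Given a nonempty open set $U$, choose $E\in U\cap\mathcal R$ for which $N=N(E)$ is minimal. We show that $E\in\mathcal G$. By scaling we may assume that $|E|=N\pi$.

\textbf{Step 1:} \emph{Large times.} Let $G=\int V^2$. By \eqref{diss} there is a large time $t_0$ at which $G(t_0)$ and $\int_{t_0}^\infty G$ are as small as we like. When $G$ is small, each curve satisfies $\pm2\pi=\lambda L_i+O(G^{1/2})$. So there are no holes, and the set consists of $N$ components that are $C^1$-close to unit disks. In this regime the Gagliardo--Nirenberg inequality gives
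\[
G'=\int\big(-2V_s^2+2\kappa^2V^2+\kappa V^3\big)\le CG .
\]
Thus $G(t)\le G(t_0)+C\int_{t_0}^\infty G$ until the next event. This event could only be a collision of two different curves, which \eqref{top} excludes. So the flow is smooth after $t_0$. Interior estimates give
\begin{equation}\label{near}
|\kappa-1|\le\delta\qquad\text{for }t\ge t_0+1,
\end{equation}
with $\delta$ as small as we like, and $L\to2\sqrt{\pi N|E|}$. If $N=1$, we are done.

If $\tilde E\in\mathcal R$ is close to $E$, then $N(\tilde E)=N$, by \eqref{top} and minimality. So its length has almost the same limit, and $\tilde G(t_0)$ and $\int_{t_0}^\infty\tilde G$ are small too. Hence \eqref{near} also holds for $\tilde E$.

\textbf{Step 2:} \emph{Instability.} Let $f_i(\theta,t)$ be the difference of the support functions of the $i$-th components of $\tilde E_t$ and $E_t$. Let $m_i$ be its mean in $\theta$, and $\bar m$ the average of the $m_i$. Then
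\[
\pa_tf_i=\kappa_i\tilde\kappa_i(\pa^2_\theta f_i+f_i)-\lambda\tilde\lambda\,\bar m .
\]
Set
\[
g_i=\pa_\theta^2f_i+f_i-m_i,\qquad X=\sum_i(m_i-\bar m)^2,\qquad Q=\sum_i\int_0^{2\pi}\big((\pa_\theta f_i)^2-(f_i-m_i)^2\big)d\theta .
\]
By Wirtinger's inequality $Q\ge0$. From \eqref{near} we get
\[
m_i'=m_i-\bar m+O(\delta)\big(|m|+\|g\|_{L^2}\big),\qquad Q'=-2\sum_i\int g_i\,\pa_tf_i\le-\|g\|_{L^2}^2+C\delta|m|^2 .
\]
Let $Y=X-\bar m^2-Q$. For small $\delta$ we have $Y'\ge2X-C\delta|m|^2\ge Y$ whenever $Y>0$. The $m_i$ are bounded, being differences of lengths divided by $2\pi$. Therefore $Y(t_0+1)\le0$ for all $\tilde E\in\mathcal R$ near $E$, and by continuity for all $\tilde E$ near $E$.

Suppose that $N\ge2$. Proposition \ref{p:D} gives a family whose variation at time $t_0+1$ is close to $1$ on the first curve, to $-1$ on the second, and to $0$ on the others. For small nonzero parameters it has $Y(t_0+1)>0$. This contradiction shows that $N=1$.
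\end{proof}

\section{Application to flat flows}\label{s:flat}

Fix $h>0$ and an initial set $F_0$. Let $F_{k+1}$ minimize $P(F)+\frac1h\int_Fd_{F_k}$ among sets with $|F|=|F_0|$, and put $F^h_t=F_k$ for $t\in[kh,(k+1)h)$. A flat flow is an $L^1$ limit of such discrete flows as $h\to0$.

We recall some facts from \cite[Sections 2--4]{Jul}. The minimizers are of class $C^2$, and on $\pa F_{k+1}$ they satisfy
\begin{equation}\label{EL}
d_{F_k}=h(\lambda_{k+1}-\kappa),\qquad|d_{F_k}|\le C\sqrt h .
\end{equation}
With $\mathcal D_k=\int_{F_k\triangle F_{k+1}}|d_{F_k}|$ we have
\begin{equation}\label{ddiss}
ch^2\int(\kappa-\lambda_{k+1})^2\le\mathcal D_k\le h\big(P(F_k)-P(F_{k+1})\big),\qquad\lambda_{k+1}^2+\int\kappa^2\le C\big(1+h^{-2}\mathcal D_k\big).
\end{equation}
Moreover, $P(F_k;B_l(z))\ge cl$ for $k\ge1$, $z\in\pa F_k$ and $l\le\sqrt h$. By covering $\{|d_{F_k}|\le l\}$ we get, for $\sqrt h\ll r\le\infty$,
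\begin{equation}\label{dL1}
|(F_k\triangle F_{k+1})\cap B_r|\le Cl\,P(F_k;B_{2r})+\mathcal D_k/l .
\end{equation}

\begin{proposition}\label{p:flat}
Let $E_t$ be a regular flow. Let $F^j_t$ be discrete flows with time steps $h_j\to0$ and bounded initial perimeters, whose first steps converge to $E_0$ in $L^1$ and in perimeter. Then $F^j_t\to E_t$ in $L^1$ and in perimeter for every $t>0$.
\end{proposition}

We may pass to subsequences freely. By \eqref{ddiss} we may assume that $P(F^j_t)$ converges to a nonincreasing function $\ell(t)$, and that the time integrals of the multipliers converge locally uniformly to some $\Lambda\in H^1_{\rm loc}$. We write $F_t$ for $F^j_t$, and all statements about $F_t$ are meant in the limit $j\to\infty$.

\begin{lemma}\label{l:avoid}
Let closed sets $A_t$ with compact boundary move smoothly with $V\le-\kappa+\mu(t)$ for $t\ge a$. Then
\[
\dist(A_t,F_t^c)\ge\dist(A_a,F_a^c)+\Lambda(t)-\Lambda(a)-\int_a^t\mu
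\]
as long as the right hand side stays positive. The same holds with $F_t^c$ replaced by $F_t$ and $\Lambda$ by $-\Lambda$.
\end{lemma}

\begin{proof}
Let $\delta_k\ge c>0$ be the distance at step $k$. By \eqref{EL} and $\mathcal D_k\le Ch$, we have $\delta_{k+1}\ge\delta_k-C\sqrt h$. Let $z\in\pa F_{k+1}$ and $z'\in\pa A_{(k+1)h}$ realize $\delta_{k+1}$. Then $\kappa_F(z)\le\kappa_A(z')$. Following $z'$ back for one time step, we obtain
\[
h\big(\lambda_{k+1}-\kappa_A(z')\big)\le d_{F_k}(z)\le-\delta_k+\delta_{k+1}+h\big(\mu-\kappa_A(z')\big)+o(h).
\]
Now sum over $k$.
\end{proof}

The proof uses the barrier $A_t$ only near the points that realize the distance.

\begin{proof}[Proof of Proposition \ref{p:flat}]
We call $\sup_{F_t\triangle E_t}|d_{E_t}|$ the \emph{error} at time $t$. We show, by induction on the number of events, that between events the error vanishes and $\ell(t)=P(E_t)$. The statement at event times then follows from \eqref{dL1} and the monotonicity of $\ell$.

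\textbf{Step 1:} \emph{Smooth intervals.} Suppose the error at time $a$ is less than a small $\eps$, and set $\Xi(t)=\Lambda(t)-\Lambda(a)-\int_a^t\lambda$. If $K\ge2\max\kappa^2$, the sets $\{\pm d_{E_t}\le-4\eps e^{K(t-a)}\}$ are barriers in Lemma \ref{l:avoid}, with $\mu=\pm\lambda$. As long as $e^{K(t-a)}\le\frac54$ and $|\Xi|<3\eps$, we get
\[
\{d_{E_t}<\Xi-2\eps\}\subset F_t\subset\{d_{E_t}\le\Xi+2\eps\}.
\]
Since $|F_t|=|E_t|$, this forces $|\Xi|\le2\eps$. So the error grows at most by a constant factor on any compact interval where the flow is smooth.

Suppose now that the error vanishes between two consecutive events, the first at time $a$, and that $\ell(a^+)\le P(E_a)$. For almost every $t$, Fatou's lemma gives a subsequence with $\int\kappa^2$ bounded. The curves of $\pa F_t$ then converge in $C^1$ to covers of the curves of $\Gamma_t$. So $\ell(t)-P(E_t)$ is either zero or at least the length of the shortest curve. As $\ell$ is nonincreasing and $P(E_t)$ is continuous, $\ell(t)=P(E_t)$ on the whole interval. The same applies with $a=0$.

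\textbf{Step 2:} \emph{The initial time.} Let $e(t)=P(E_0)-\ell(t)$. Since $E_0$ is smooth, calibration gives $e(t)\le C|F_t\triangle E_0|$. By \eqref{dL1} with $l=\beta h$, the right hand side is at most $C\beta t+Ce(t)/\beta$. Hence $e(t)\le Ct$. By \eqref{ddiss} there are times $t\to0$ with $\int\kappa^2\le C$. Along them the curves of $\pa F_t$ have lengths bounded below and are compact in $C^1$. Their limits cover $\Gamma_0$ and have total length at most $P(E_0)$, so they lie in $\Gamma_0$. Thus the error tends to zero along these times, and Step 1 applies.

\textbf{Step 3:} \emph{Extinctions.} At any event time $T$, the boundary $\pa F_T$ lies in the limit of $\Gamma_t$ as $t\uparrow T$. This follows from Lemma \ref{l:avoid} with small disks as barriers. At an extinction, use barriers bounded by the parallel curves at distance $\rho$ from the surviving curves, and by the circle of radius $(\rho^2-2(t-T))^{1/2}$ around the extinction point. Since $\Lambda(t)-\Lambda(T)=o(|t-T|^{1/2})$, the distance is still at least $3\rho/4$ when the radius is $\rho/2$. At that time nothing is left near the extinction point, and the error is $O(\rho)$. Let $\rho\to0$ and use Step 1.

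\textbf{Step 4:} \emph{Barriers at a collision.} Let the collision occur at time $0$, in the setting of Section \ref{s:events}. Write $L=P(E_0)$ and normalize $\Lambda(0)=0$. For small $\eps>0$, let $\rho=(\eps/c_0)^{1/2}$, and let $\lambda^\rho$ be the average curvature of $E_t^\rho$. Let $A^\pm_t$ be the flows starting from $E^{\rho,\pm\eps}$ with the forcing $\lambda^\rho$.

For variations with fixed forcing, Lemma \ref{l:surgery} gives $\frac d{dt}\int|\phi|\le\int\lambda^\rho\kappa|\phi|\le C\int|\phi|$. Also $|E^{\rho,0}\triangle E_0|=O(\rho^3)=o(\eps)$. So, after decreasing $\delta$, the areas of $A^\pm_t$ differ from $|E_0|$ by at most $1.1L\eps$ on $[0,\delta]$. Their boundaries contain uniformly smooth arcs of total length $0.99L$. By the area constraint,
\begin{equation}\label{squeeze}
\dist(A^-_{t'},F_t^c)<1.2\,\eps\quad\text{and}\quad\dist\big(F_t,(A^+_{t'})^c\big)<1.2\,\eps\qquad\text{for all }t,t'\in[0,\delta].
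\end{equation}
The first bound also holds for the static set $A=\{d_{E_0}\le-\eps\}$, which is a barrier with bounded $\mu$.

For $t\le c\eps$, Lemma \ref{l:avoid} bounds the distances for $A$ and for $A_t^+$ from below by $0.9\eps\pm\Lambda(t)$. By \eqref{squeeze}, $|\Lambda|$ cannot reach $0.3\eps$. Taking $\eps=t/c$, we conclude that
\begin{equation}\label{first}
|\Lambda(t)|\le Ct,\qquad A\subset F_t\subset A_t^+,\qquad|A^+_t\setminus A|\le Ct .
\end{equation}

\textbf{Step 5:} \emph{A bridge forms.} We say that $x$ is \emph{bridged} at time $t$ if $F_t$ contains the vertical segment over $x$ in a fixed small square around the origin. Set $R=C_1t^{1/3}$ with $C_1$ large. We claim that along a sequence $t\to0$ there is a bridged interval $I\subset[-R,R]$ with $|I|/t\to\infty$. Let $e(t)=L-\ell(t)$. By the induction hypothesis, $e(t)$ bounds the dissipation on $[0,t]$.

Suppose first that $e(t)\le Ct$ for small $t$, and fix a small $r$. By lower semicontinuity outside $B_{2r}$, we have $P(F_t;B_{2r})\le Cr$ for small $t$. So \eqref{dL1} with $l=h/\sqrt r$ gives $|(F_t\triangle E_0)\cap B_r|\le C\sqrt r\,t$. Take a smooth subset of $E_0^c$ that agrees with $E_0^c$ outside $B_{r/2}$. Shrink it by $Ct$ and let it move by curvature. Lemma \ref{l:avoid} shows that, outside $B_r$, the set $F_t$ lies on the inner side of the normal graph of $\Lambda(t)-t\kappa+o(t)$ over $\Gamma_0$. The area constraint gives
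\[
L\Lambda(t)\ge t\int_{\Gamma_0}\kappa-C\sqrt r\,t-o(t).
\]
As $r$ is arbitrary, $\Lambda(t)\ge\lambda(0^-)t-o(t)$. Now use in the same way smooth subsets of $E_0$ that agree near the origin with its upper or its lower side. Each side advances by at least $\Lambda(t)-t\kappa-o(t)$. By \eqref{trans}, the interval $|x|\le c\sqrt t$ is bridged.

Otherwise there are $t_i\to0$ with $e_i:=e(t_i)\gg t_i$ and $e(2t_i)\le2e_i$. By \eqref{ddiss} there is $t\in[t_i,2t_i]$ with $\int\kappa^2\le Ce_i/t$. Let $\mathcal B\subset[-R,R]$ be the set of bridged points. Let $\Omega$ be the plane without the part of the square over $[-R,R]$.

Since $|A_t^+\setminus A|\le Ct$, both components of the complement of $A^+_t$ in the square reach $\{|x|<R\}$. So in $\Omega$ they separate the upper side of $F_t$ from the lower side. We may therefore extend the normal of $\pa A$ to $(F_t\setminus A)\cap\Omega$, separately from each side, as a unit field with bounded divergence. Apply the divergence theorem. The segments at $x=\pm R$ have length $O(R^2)$, and on them the horizontal component of the field is $O(R)$. We obtain
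\[
P(F_t;\Omega)\ge P(A;\Omega)-C|F_t\setminus A|-CR^3\ge L-4R-Ct .
\]
By projection, $P(F_t;\Omega^c)\ge2(2R-|\mathcal B|)$. Hence $2|\mathcal B|\ge e_i-Ct$. Between two consecutive intervals of $\mathcal B$ there is a closed curve of $\pa F_t$. The number of such curves is at most $(L\int\kappa^2)^{1/2}\le C(e_i/t)^{1/2}$. So one of the intervals has length at least $c(e_it)^{1/2}\gg t$, and the claim follows.

\textbf{Step 6:} \emph{The bridge spreads.} By \eqref{first}, at times of order $t$ the part of $F^c$ in the square over $|x|\le4R$ lies in $|y|\le H:=CR^2$. Shorten $I$ so that $t\ll|I|\ll H$, and let $x_1$ be its midpoint. Let $x=f(y,t')$ move by curvature for $|y|\le2H$, with $f(\cdot,0)=0$ and $f(\pm2H,t')=kt'$, where $k=1/(2H)$. Comparison with the translating solution $kt'-k^{-1}\log\cos ky$ gives $kt'-CH\le f\le kt'$.

Starting at time $t$, apply Lemma \ref{l:avoid} to the sets
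\[
\{|y|\le2H,\ |x-x_1|\le|I|/4+f(y,t')\}.
\]
Their horizontal sides are at distance at least $H$ from $F^c$ and play no role. Since $|\Lambda|=O(t)\ll|I|$, they remain inside $F$ up to $t'=5RH=O(t)$. So at a time $t_*$ comparable to $t$, the whole interval $[-R,R]$ is bridged.

\textbf{Step 7:} \emph{Conclusion.} Choose $\eps=t_*^{3/4}$ in Step 4, so that $t_*\ll\eps$ and $\rho\ll R$. By \eqref{first} and Step 6, $\dist(A_0^-,F^c_{t_*})\ge0.9\eps$. We use the barrier $A^+_t$ from time $0$, and the barrier $A^-_{t-t_*}$ from time $t_*$. Set $\Xi(t)=\Lambda(t)-\int_0^t\lambda^\rho$, which is $o(\eps)$ on $[0,t_*]$. Lemma \ref{l:avoid} bounds the two distances from below by $0.8\eps\pm\Xi$. By \eqref{squeeze}, $|\Xi|$ never reaches $0.4\eps$. Therefore
\[
A^-_{t-t_*}\subset F_t\subset A^+_t\qquad\text{for }t\in[t_*,\delta].
\]
As $t_*\to0$, both barriers converge smoothly to $E_t$ for $t>0$, by Lemma \ref{l:surgery}. So the error vanishes on $(0,\delta]$, and Step 1 completes the induction.
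\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{t:smooth}}]
Let $\mathcal G$ be as in Proposition \ref{p:G}. For any set in $\mathcal X$, the first step of the scheme converges to that set in $L^1$ and in perimeter as $h\to0$. This follows from \eqref{ddiss} and the fact that its boundary has measure zero. So for $E\in\mathcal G$, Proposition \ref{p:flat} shows that the discrete flows converge to the regular flow. This is (i). Statements (ii) and (iii) hold by the definition of $\mathcal G$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{t:rough}}]
Smooth sets are dense in $\mathcal X$, and hence so is $\mathcal G$. It is enough to prove the convergence for all data in a neighborhood, in $\mathcal X$, of each $E\in\mathcal G$.

Choose $T$ and $\delta>0$ with $P(E_T)<2\sqrt{2\pi|E|}-2\delta$. Every $F\in\mathcal X$ close enough to $E$ satisfies $P(F^h_T)\le2\sqrt{2\pi|F|}-\delta$ for all small $h$. Otherwise a diagonal sequence would contradict Proposition \ref{p:flat}. Below this level, the planar quantitative Alexandrov inequality \cite[Theorem 1.1]{JMPS} bounds the deficit $e_k=P(F_k)-2\sqrt{\pi|F|}$ by $C\int(\kappa-\bar\kappa)^2$, where $\bar\kappa$ is the average curvature. With \eqref{ddiss} this gives
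\[
e_k\le\frac Ch(e_{k-1}-e_k)\qquad\text{for }kh\ge T .
\]
Thus $e_k\le Ce^{-kh/C}$. By \eqref{dL1}, every flat flow starting from $F$ satisfies $|F_t\triangle F_{t'}|\le Ce^{-t/C}$ for $t\le t'\le t+1$. So it converges exponentially fast in $L^1$, and its perimeter converges exponentially fast to $2\sqrt{\pi|F|}$. By the isoperimetric inequality the limit is a disk.
\end{proof}

\end{document}
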